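\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{definition}
\newtheorem{conventions}[subsection]{Notations and Conventions}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{anitem}[subsubsection]{}
\newtheorem{blank}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\s}{\mathscr}
\newcommand{\bb}{\mathbb}
\newcommand{\Ql}{\overline{\mathbb Q}_{\ell}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{THE TRACE FORMULA FOR ARTIN STACKS VIA ALTERNATING CHAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}
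\maketitle

\begin{abstract}
We give a short proof of the trace formula of Behrend and Sun for
Artin stacks of finite type over a finite field, in Sun's relative
form with unbounded coefficients. Convergence and the formula itself
both come from the alternating \v Cech complex of a single smooth
presentation. The proof uses no gerbes, no algebraic groups, and no
stability theorem for mixed or stratifiable complexes on stacks. We
also recover the meromorphic continuation of $L$-series and Sun's
bounds on weights.
\end{abstract}

\section{Introduction}

Grothendieck's trace formula computes the number of rational points of
a variety over $\bb F_q$ from the action of Frobenius on its
cohomology with compact support. For a stack, a point has to be
weighted by the inverse of the order of its automorphism group, and
the cohomology may be non-zero in infinitely many degrees. Thus for
$B\bb G_m$ the formula reads $1/(q-1)=q^{-1}+q^{-2}+\cdots,$ and in
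general the convergence of the series is part of what must be proved.

Behrend established the formula for certain smooth stacks in
\cite{Beh1} and for all smooth stacks in \cite{Beh2}. Sun \cite{Sun},
working with the six operations of Laszlo and Olsson \cite{LO},
removed the smoothness assumption and obtained the statements below.
The general proofs in \cite{Beh2,Sun} cut the stack into gerbes over
schemes. The fibers of a gerbe are classifying stacks, which are
treated by the theorems of Lang and Borel on algebraic groups. One
must then show that the unbounded direct image along the gerbe is
again mixed and stratifiable; this is the purpose of
(\cite{Sun}, \S\S2--3). Smooth quotients by linear groups are also
treated in \cite{GL}, and a categorical version of the formula is
proved in \cite{GV}.

We proceed differently. Take a smooth presentation $X\to\s X,$ and let
$P_x$ be the homology of its fiber over a point $x.$ Descent computes
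the cohomology of $\s X$ from the fiber powers of $X,$ whose fibers
have homology $P_x^{\otimes n}.$ These spaces grow too fast to give a
convergent series. In characteristic zero, however, one may use
alternating chains, and this replaces $P_x^{\otimes n}$ by the graded
exterior power $\Lambda^nP_x.$ If $\alpha$ and $\beta$ run over the
Frobenius eigenvalues of $P_x$ in even and in odd degrees, then
$$
\sum_{n\ge0}(-1)^n\Tr(F,\Lambda^nP_x)
=\frac{\prod(1-\alpha)}{\prod(1-\beta)}=0.
$$
The series converges because every $|\beta|<1,$ and this will give the
finiteness theorem. Its sum is zero because some $\alpha$ equals $1,$
and this will give the trace formula.

The comparison of ordered and alternating chains is classical; see
\cite{FL} for symmetric simplicial objects. Spectral sequences built
from the sign part of the cohomology of fiber powers occur in
Goryunov--Mond \cite{GM}, Banerjee \cite{Ban} and Das--Howe \cite{DH},
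and the last paper relates them to special values of inverse zeta
functions. The estimate on schemes in (\ref{scheme}) is due in
substance to Behrend and Sun (cf. \cite{Sun}, 3.10, 4.10), and the
twisting in (\ref{twist}) is the device of Deligne and Lusztig
\cite{DL}. Both are proved here. As far as we know, the application of
alternating chains to the trace formula for stacks is new.

The three theorems below are (\cite{Sun}, 4.2), (loc.\ cit., 1.3, 8.1)
and (loc.\ cit., 1.4). The terms are recalled in (\ref{NC}) and
(\ref{stra}).

\begin{flushleft}
\textbf{Fixed point formula.}
\end{flushleft}

\begin{theorem}\label{T1}
Let $f:\s X_0\to\s Y_0$ be a morphism of Artin stacks of finite type
over $\bb F_q.$ Suppose that the complex $K_0$ on $\s X_0$ is bounded
above, $\iota$-mixed, stratifiable and convergent. Then

(i) the complex $f_!K_0$ is convergent;

(ii) $c_v(\s X_0,K_0)=c_v(\s Y_0,f_!K_0)$ for all $v\ge1.$

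\noindent In particular, with absolute convergence on the right,
$$
\sum_{x\in[\s X_0(\bb F_q)]}\frac1{\#\Aut_x(\bb F_q)}
=\sum_{n\in\bb Z}(-1)^n\Tr(F,H^n_c(\s X,\Ql)).
$$
\end{theorem}

\begin{flushleft}
\textbf{Meromorphic continuation.}
\end{flushleft}

\begin{theorem}\label{T2}
For $K_0$ as in (\ref{T1}), the series
$$
L(\s X_0,K_0,t)=\exp\Big(\sum_{v\ge1}c_v(\s X_0,K_0)\frac{t^v}v\Big)
$$
is the expansion at $0$ of a meromorphic function on $\bb C.$ Each
pole is a zero of $\det(1-Ft,H^n_c(\s X,K))$ for some even $n.$ The
function is rational if $\s X_0$ is Deligne--Mumford and $K_0$ is
bounded.
\end{theorem}

The zeta function of $\s X_0$ is the case $K_0=\Ql.$

\begin{flushleft}
\textbf{Bounds for weights.}
\end{flushleft}

\begin{theorem}\label{T3}
Let $\s F_0$ be an $\iota$-mixed sheaf of weights $\le w$ on $\s X_0,$
and put $\delta=\dim\s X_0.$ Then $H^n_c(\s X,\s F)$ vanishes for
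$n>2\delta.$ Its weights are at most $w+\delta+n/2,$ and each is
congruent mod $\bb Z$ to a weight of $\s F_0.$ They are at most $w+n$
if the $\bb F$-points in the support of $\s F$ have affine
automorphism groups.
\end{theorem}

\textbf{Organization.} In $\S2$ we prove the one estimate that we need
on schemes. The alternating complex is set up in $\S3.$ The two parts
of (\ref{T1}) are proved in $\S4$ and $\S5,$ and (\ref{T2}) and
(\ref{T3}) in $\S6$ and $\S7.$

\begin{conventions}\label{NC}

\begin{anitem}
We fix an algebraic closure $\bb F$ of $\bb F_q,$ a prime
$\ell\nmid q$ and an isomorphism $\iota:\Ql\to\bb C,$ through which
eigenvalues and traces are viewed as complex numbers. Schemes,
algebraic spaces and stacks (in the sense of \cite{LMB}) are of finite
type. An index $0$ marks an object over $\bb F_q,$ and dropping it
means base change to $\bb F.$ A \textit{complex} $K_0$ is a Weil
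complex, that is, an object $K$ of $D_c(\s X,\Ql)$ with an isomorphism
from its Frobenius pullback to itself; likewise for sheaves. Geometric
Frobenius is denoted by $F.$ For $x\in\s X_0(\bb F_{q^v}),$ the
geometric stalk $K_x$ carries the local Frobenius $F_x.$ Pullbacks of
sheaves are often left implicit. A \textit{stratification} is a finite
partition obtained by removing open substacks one after another; any
finite constructible partition can be refined to one.
\end{anitem}

\begin{anitem}
Let $V=\bigoplus V^j$ be a graded space with finite-dimensional pieces
and an automorphism $F.$ For $s>0$ put
$$
\|V\|_s=\sum|\alpha|^s\in[0,\infty],
$$
where $\alpha$ runs over the eigenvalues of $F$ in all degrees, with
multiplicity. This is additive in short exact sequences and
multiplicative in tensor products. Replacing $F$ by $F^v$ replaces $s$
by $vs.$ If $\|V\|_1<\infty,$ we put
$\Tr(F,V)=\sum(-1)^j\Tr(F,V^j).$ For a complex of vector spaces, these
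notations refer to its cohomology.

A bounded above complex $K_0$ is \textit{convergent} if
$\|K_x\|_s<\infty$ for all $s>0,$ all $v$ and all
$x\in\s X_0(\bb F_{q^v}).$ One then sets
$$
c_v(\s X_0,K_0)=\sum_{x\in[\s X_0(\bb F_{q^v})]}
\frac{\Tr(F_x,K_x)}{\#\Aut_x(\bb F_{q^v})}.
$$
Brackets denote the set of isomorphism classes, which is finite (see
(\ref{finite})).
\end{anitem}

\begin{anitem}
An eigenvalue $\alpha$ of $F_x,$ for $x\in\s X_0(\bb F_{q^v}),$ has
\textit{weight} $w$ if $|\alpha|=q^{vw/2}.$ A sheaf is \textit{pure}
if all these eigenvalues have the same weight, and
\textit{$\iota$-mixed} if it is a finite iterated extension of pure
sheaves. We use only a consequence: call a sheaf on a stack
\textit{mixed} if its pullback to every scheme is $\iota$-mixed.
Subquotients, extensions and tensor products of mixed sheaves are
mixed. A complex is mixed (or $\iota$-mixed) if its cohomology sheaves
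are.
\end{anitem}

\begin{anitem}\label{inputs}
The proof of (\ref{T1}) and (\ref{T2}) rests on the following standard
results.

(A) The formalism of \cite{LO}: excision, the projection and K\"unneth
formulas, base change for the sheaves $R^nf_!K,$ the duality between
$H^n_c(\s X,K)$ and $H^{-n}(\s X,DK),$ and $\pi^!=\pi^*(d)[2d]$ for
$\pi$ smooth of relative dimension $d.$ Also smooth descent
(loc.\ cit., 10.0.9): if $X^n$ is the $n$-th fiber power of a
presentation of $\s X$ and $L$ is bounded below, there is a spectral
sequence $E_1^{ab}=H^b(X^{a+1},L)\Rightarrow H^{a+b}(\s X,L),$ with
$d_1$ the alternating sum of the face maps.

(B) Grothendieck's formula
$c_1(Z_0,\s F_0)=\Tr(F,H^*_c(Z,\s F))$ for a Weil sheaf on a separated
scheme (\cite{KW}, I.1).

(C) Deligne's theorems for separated schemes. If $\s F_0$ is mixed of
weights $\le w,$ then $R^jg_!\s F_0$ is mixed of weights $\le w+j,$
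and these are congruent mod $\bb Z$ to weights of $\s F_0$
(\cite{Del}, 3.3.1, 3.3.10). A lisse mixed sheaf is a finite iterated
extension of lisse pure sheaves (loc.\ cit., 3.4.1).

An algebraic space has a stratification by affine schemes, so (B) and
the statement on $R^jg_!$ extend to algebraic spaces by excision.
\end{anitem}
\end{conventions}

\section{Stratifiable complexes}

The following lemma justifies every rearrangement of cohomological
series below.

\begin{lemma}\label{ss}
Consider an $F$-equivariant spectral sequence of finite-dimensional
spaces, concentrated in a region $a\le a_0,\ b\le b_0.$ Let $E$ be its
initial page, graded by total degree, and $H$ its abutment. Then
$\|H\|_s\le\|E\|_s.$ If $\|E\|_1<\infty,$ then $\Tr(F,H)=\Tr(F,E).$
\end{lemma}

\begin{proof}
For each $\alpha\ne0$ the generalized $\alpha$-eigenspaces form a
spectral sequence. Its total dimension does not increase from page to
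page, whence the inequality. If $\|E\|_1<\infty,$ this dimension is
finite, so the Euler characteristic $\chi_\alpha$ is the same for $E$
and $H.$ Both traces equal the absolutely convergent sum
$\sum\alpha\chi_\alpha.$
\end{proof}

\begin{blank}\label{stra}
We recall the definition of (\cite{Sun}, 3.1). Let $\s O$ be the ring
of integers of a finite extension of $\bb Q_\ell,$ with uniformizer
$\lambda.$ A complex $K_0$ is \textit{stratifiable} if, for some
$\s O,$ one can represent $K$ by a projective system $(K_m)_m$ of
complexes of $\s O/\lambda^{m+1}$-modules with the following property.
On each stratum of some stratification of $\s X,$ all the sheaves
$\s H^k(K_m)$ are locally constant, and their Jordan--H\"older factors
lie in a finite set independent of $k$ and $m.$ We need only a
consequence of this.
\end{blank}

\begin{definition}
A family of sheaves on an $\bb F$-scheme is \emph{uniform} if there is
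a stratification by smooth connected affine schemes $U,$ and for each
$U$ a connected finite \'etale cover $U'\to U,$ such that every member
is lisse on $U$ and $\pi_1(U')$ acts on its stalk through a pro-$\ell$
group. A complex $K_0$ on $\s X_0$ is \emph{uniform} if the sheaves
$\s H^kK$ pull back to a uniform family on every scheme over $\s X.$
\end{definition}

\begin{lemma}\label{unif}
(i) A uniform family remains uniform if we add finitely many sheaves
and then close it under tensor products and direct summands.

(ii) Stratifiable complexes and bounded complexes are uniform.
\end{lemma}

\begin{proof}
(i) The condition survives refining the strata and enlarging the
covers. A single sheaf is lisse on suitable strata. Choose a stable
lattice and covers that trivialize its reduction mod $\lambda,$ and
note that the kernel of $GL_r(\s O)\to GL_r(\s O/\lambda)$ is
pro-$\ell.$ Tensor products and summands satisfy the condition with
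the same strata and covers.

(ii) The bounded case follows from (i). In the stratifiable case, pull
back the stratification of (\ref{stra}), refine it, and choose $U'$ so
as to trivialize the finitely many Jordan--H\"older factors. Then
$\pi_1(U')$ acts unipotently on the finite $\ell$-group given by a
stalk of $\s H^k(K_m),$ hence through an $\ell$-group. The sheaf
$\s H^kK$ is defined by the AR-adic system $(\s H^k(K_m))_m,$ whose
terms are locally constant on $U.$ So it is lisse on $U,$ and its
stalk is obtained from the inverse limit of these representations by
extending scalars.
\end{proof}

From now on we call $K_0$ \textit{admissible} if it is bounded above,
mixed, uniform and convergent. This property is preserved by pullback
and by finite extension of $\bb F_q.$ We will prove (\ref{T1}) and
(\ref{T2}) for all admissible complexes.

\begin{proposition}\label{scheme}
Let $(\s G_{i,0})_i$ be a family of mixed sheaves on an affine scheme
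$X_0$ which is uniform on $X.$ Suppose that
$\sum_i\|\s G_{i,x}\|_s<\infty$ for all $s>0,$ all $v$ and all
$x\in X_0(\bb F_{q^v}).$ Then
$\sum_i\|H^*_c(X,\s G_i)\|_s<\infty$ for all $s>0.$
\end{proposition}

\begin{proof}
We may replace $q$ by a power, so that each stratum $U$ is defined
over $\bb F_q$ and has a rational point $u.$ Let $B$ be the total
dimension of $H^*_c(U',\bb F_\ell).$ By excision it is enough to prove
\begin{equation}\label{est}
\|H^*_c(U,\s G)\|_s\le Bq^{s\dim U}\|\s G_u\|_s
\end{equation}
for every lisse mixed $\s G_0$ on $U_0$ on which $\pi_1(U')$ acts
through a pro-$\ell$ group. The left side is subadditive in $\s G_0$
and the right side is additive. By (C) we may therefore take $\s G_0$
pure, say of weight $w$ and rank $r.$ Then $\|\s G_u\|_s=rq^{sw/2},$
and the eigenvalues on $H^*_c(U,\s G)$ have absolute value at most
$q^{w/2+\dim U}.$

It remains to see that $\dim H^*_c(U,\s G)\le rB.$ Choose a stable
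lattice $\s M$ in $\s G.$ On $U'$ the sheaf $\s M/\lambda$ is an
iterated extension of $r$ constant sheaves of rank one, because an
$\ell$-group acts unipotently in characteristic $\ell.$ Hence
$$
\dim H^*_c(U,\s G)\le\dim H^*_c(U',\s G)
\le\dim H^*_c(U',\s M/\lambda)\le rB,
$$
by the trace map of $U'\to U$ and the universal coefficient sequence.
\end{proof}

\section{The alternating complex of a presentation}

Let $V$ be a contravariant functor from non-empty finite sets to
$\Ql$-vector spaces. The spaces $V_n=V(\{1,\dots,n\}),\ n\ge1,$ form a
chain complex, with $\partial$ the alternating sum of the face maps.
Let $A_n$ be the largest quotient of $V_n$ on which the symmetric
group $S_n$ acts by the sign character. We identify it with the
sign-isotypic summand of $V_n.$

\begin{lemma}\label{alt}
The differential $\partial$ descends to $A_\bullet,$ and
$V_\bullet\to A_\bullet$ is a quasi-isomorphism.
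\end{lemma}

\begin{proof}
First let $V$ be the linearization of $\mathrm{Map}(-,S),$ for a
non-empty finite set $S,$ and let $W$ be the vector space with basis
$S.$ Then $V_n=W^{\otimes n}$ and $A_n=\Lambda^nW$ are the ordered and
the oriented chains of the simplex with vertex set $S.$ Both complexes
resolve $\Ql$: left multiplication by a fixed vertex contracts the
augmented complexes.

By Yoneda's lemma, any $V$ is a quotient of a direct sum of such
functors. So $\partial$ descends in general, and $V$ has a left
resolution by such sums. The functors $V\mapsto V_n$ and
$V\mapsto A_n$ are exact and commute with direct sums. The lemma
follows by comparing the two first-quadrant double complexes obtained
from the resolution.
\end{proof}

\begin{blank}\label{setup}
Fix a smooth surjection $\pi:X_0\to\s X_0$ with $X_0$ an affine
scheme. After multiplying the components of $X_0$ by affine spaces, we
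may assume that $\pi$ has constant relative dimension $d.$ Put
$\delta=\dim\s X_0.$ For a non-empty finite set $S,$ let $X_0^S$ be
the fiber power of $X_0$ \textit{over $\s X_0$} indexed by $S.$ It is
an algebraic space over $\s X_0,$ contravariant in $S.$ In particular
$S_n$ acts on $X_0^n$ over $\s X_0.$ The space $X_0^n$ is smooth of
relative dimension $nd$ over $\s X_0,$ and has dimension $\delta+nd.$

For $K_0$ bounded above and $j\in\bb Z,$ we apply (\ref{alt}) to the
functor $V^j(S)=H^{-j}(X^S,DK)^\vee.$ By duality,
$$
V^j_n=H^{j+2nd}_c(X^n,K)(nd),
$$
compatibly with $F$ and $S_n.$ Write $A_n(K)=\bigoplus_jA^j_n(K)$ for
the sign part, graded by $j.$ The dual of the descent spectral
sequence for $DK$ has first page $(V^j_n,\partial).$ By (\ref{alt}) we
can substitute $(A^j_n(K),\partial)$ for it without changing the later
pages. We obtain an $F$-equivariant spectral sequence
\begin{equation}\label{SS1}
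E_1^{1-n,j}=A^j_n(K)\Longrightarrow H^{j+1-n}_c(\s X,K),\qquad n\ge1.
\end{equation}

If $K$ lies in degrees $\le0,$ then $V^j_n=0$ for $j>2\delta,$ so
$H^m_c(\s X,K)=0$ for $m>2\delta.$ Therefore, for any $K_0$ bounded
above, the truncations of $K$ give a convergent spectral sequence
\begin{equation}\label{SS2}
E_2^{rk}=H^r_c(\s X,\s H^kK)\Longrightarrow H^{r+k}_c(\s X,K).
\end{equation}
Lemma (\ref{ss}) applies to both.
\end{blank}

\begin{blank}\label{P}
For $x\in\s X_0(\bb F_{q^v}),$ the fiber of $\pi$ over $x$ is a
non-empty smooth algebraic space of pure dimension $d.$ Denote the
geometric fiber by $X_x,$ and put
$$
P_x=\bigoplus_{-2d\le j\le0}P_x^j,\qquad P^j_x=H_c^{j+2d}(X_x,\Ql)(d).
$$
By (C), $P_x^j$ has weights $\le j.$ The space $P_x^0$ is the
permutation representation on the components of $X_x,$ so $F_x$ has
the eigenvalue $1$ on it.

For a graded space or sheaf $P,$ the group $S_n$ acts on
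$P^{\otimes n}$ with the Koszul sign rule, and the sign part is
$$
\Lambda^nP=\bigoplus_{a+b=n}\Lambda^a(P^{\mathrm{even}})\otimes
\Sym^b(P^{\mathrm{odd}}),
$$
with ordinary exterior and symmetric powers on the right. By the
K\"unneth formula, $\Lambda^nP_x$ is the sign part of
$H_c^{*+2nd}((X_x)^n,\Ql)(nd).$
\end{blank}

\begin{lemma}\label{key}
For every $s>0$ we have $\sum_{n\ge0}\|\Lambda^nP_x\|_s<\infty.$
Moreover
$$
\sum_{n\ge1}(-1)^{n-1}\Tr(F_x,\Lambda^nP_x)=1.
$$
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ run over the eigenvalues of $F_x$ on
$P_x^{\mathrm{even}}$ and $P_x^{\mathrm{odd}}.$ Odd degrees are
negative, so $|\beta|<1.$ Summing geometric series gives
$$
\sum_{n\ge0}\|\Lambda^nP_x\|_s
=\frac{\prod(1+|\alpha|^s)}{\prod(1-|\beta|^s)},\qquad
\sum_{n\ge0}(-1)^n\Tr(F_x,\Lambda^nP_x)
=\frac{\prod(1-\alpha)}{\prod(1-\beta)}.
$$
The last quotient vanishes because some $\alpha$ is $1,$ and the term
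$n=0$ of the last series is $1.$
\end{proof}

\begin{example}
For $\Spec\bb F_q\to B\bb G_m$ and $K=\Ql,$ the space $X^n$ is the
quotient of $\bb G_m^n$ by the diagonal subgroup. So $V_n$ has total
dimension $2^{n-1}.$ Its sign part is the single line $\Ql(n)$ in
degree $-n-1,$ and (\ref{SS1}) gives $H_c^{-2n}(B\bb G_m)=\Ql(n)$ for
$n\ge1.$
\end{example}

\section{Finiteness}

\begin{proposition}\label{conv}
If $K_0$ is admissible, then
$\sum_{k\in\bb Z}\sum_{n\ge1}\|A_n(\s H^kK)\|_s<\infty$ for all $s>0.$
\end{proposition}

\begin{proof}
Let $g:X_0^2\to X_0$ be the first projection, and consider the graded
sheaf
$$
\s P_0=\bigoplus_jR^{j+2d}g_!\Ql(d)
$$
on the scheme $X_0.$ It is mixed by (C), and its stalk at a point
above $x$ is $P_x.$

For $n\ge0,$ the first projection $X_0^{n+1}\to X_0$ is the $n$-th
fiber power of $g,$ with $S_n$ permuting the last $n$ factors. Let
$\s F_0$ be a sheaf on $\s X_0.$ By the K\"unneth and projection
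formulas, the Leray spectral sequence of this map runs from
$H^*_c(X,\s F\otimes\s P^{\otimes n})$ to $V_{n+1},$ up to a shift and
the twist $(d),$ and it is $S_n$-equivariant. Take sign parts for
$S_n.$ The sign part of $V_{n+1}$ for $S_{n+1}$ is contained in its
sign part for $S_n,$ so (\ref{ss}) gives
\begin{equation}\label{bound}
\|A_{n+1}(\s F)\|_s\le
q^{-ds}\,\|H^*_c(X,\s F\otimes\Lambda^n\s P)\|_s.
\end{equation}

The sheaves $\s H^kK_0\otimes\Lambda^n\s P_0$ on $X_0,$ for all $k$
and $n,$ are mixed, and they form a uniform family by (\ref{unif}i).
At a point above $x$ the norms of their stalks add up to
$$
\|K_x\|_s\cdot\sum_{n\ge0}\|\Lambda^nP_x\|_s,
$$
which is finite by (\ref{key}). Now apply (\ref{scheme}).
\end{proof}

\begin{proof}[Proof of (\ref{T1}i)]
By (\ref{ss}), (\ref{SS2}), (\ref{SS1}) and (\ref{conv}),
$$
\|H^*_c(\s X,K)\|_s\le\sum_k\|H^*_c(\s X,\s H^kK)\|_s
\le\sum_{k,n}\|A_n(\s H^kK)\|_s<\infty.
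$$
For $y\in\s Y_0(\bb F_{q^v}),$ base change identifies the cohomology
of $(f_!K)_y$ with $H^*_c(\s X_y,K).$ The restriction of $K_0$ to the
fiber is admissible, so the same bound applies to it over
$\bb F_{q^v}.$
\end{proof}

\section{The trace formula}

Let $\s A$ be a groupoid with finitely many isomorphism classes and
finite automorphism groups. For a function $t$ on $[\s A],$ write
$\int_{\s A}t=\sum_{a\in[\s A]}t(a)/\#\Aut(a).$

\begin{lemma}\label{fubini}
If $\phi:\s A\to\s B$ is a functor between such groupoids, with
2-fibers $\s A_b,$ then
$\int_{\s A}t=\int_{b\in\s B}\int_{\s A_b}t.$
\end{lemma}

\begin{proof}
Fix $a,$ and let $b=\phi(a).$ The classes in $\s A_b$ above $a$ are
the orbits of $\Aut(a)$ on $\mathrm{Isom}(\phi(a),b),$ and their
automorphism groups are the stabilizers. Their weights therefore add
up to $\#\Aut(b)/\#\Aut(a).$ So $t(a)$ has the same coefficient on
both sides.
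\end{proof}

\begin{lemma}\label{twist}
Let $Z_0$ be an algebraic space over $\s X_0,$ and $\sigma$ an
automorphism of finite order of $Z_0$ over $\s X_0.$ For every sheaf
$\s F_0$ on $\s X_0,$
$$
\Tr(\sigma F,H^*_c(Z,\s F))=\int_{x\in\s X_0(\bb F_q)}
\Tr(F_x,\s F_x)\,\Tr(\sigma F,H^*_c(Z_x,\Ql)).
$$
\end{lemma}

\begin{proof}
For $\sigma=1,$ apply (B) to $Z_0$ and to its fibers. The identity
becomes (\ref{fubini}) for $Z_0(\bb F_q)\to\s X_0(\bb F_q).$

In general let $m$ be the order of $\sigma.$ Let $Z_0'$ be the
quotient of $Z_0\otimes\bb F_{q^m}$ by the free action of
$\bb Z/m\bb Z$ which combines $\sigma$ with the Galois action. It is
an algebraic space, and the map to $\s X_0$ descends to it because
$\sigma$ acts over $\s X_0.$ Over $\bb F$ we recover $Z\to\s X,$ with
the Frobenius of $Z,$ and of each $Z_x,$ replaced by $\sigma F.$ Apply
the first case to $Z_0'.$
\end{proof}

\begin{proof}[Proof of (\ref{T1}ii)]
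Extending the base field, we may assume $v=1.$ Apply (\ref{twist}) to
$Z_0=X_0^n$ and $\sigma\in S_n,$ multiply by
$q^{-nd}\sgn(\sigma)/n!,$ and sum over $\sigma.$ This projects both
sides to their sign parts, so for every sheaf $\s F_0$
$$
\Tr(F,A_n(\s F))=\int_{x\in\s X_0(\bb F_q)}
\Tr(F_x,\s F_x)\,\Tr(F_x,\Lambda^nP_x).
$$
By (\ref{conv}) we may take traces in (\ref{SS2}) and (\ref{SS1}).
Using (\ref{key}) for the last step, we find
\begin{align*}
\Tr(F,H^*_c(\s X,K))
&=\sum_k\sum_{n\ge1}(-1)^{k+n-1}\Tr(F,A_n(\s H^kK))\\
&=\int_{x\in\s X_0(\bb F_q)}\Tr(F_x,K_x)
\sum_{n\ge1}(-1)^{n-1}\Tr(F_x,\Lambda^nP_x)\\
&=c_1(\s X_0,K_0).
\end{align*}
This is the theorem for $\s Y_0=\Spec\bb F_q.$ Applying it to the
fibers of $f,$ and then using (\ref{fubini}), we get
$$
c_1(\s Y_0,f_!K_0)=\int_{y\in\s Y_0(\bb F_q)}
\int_{x\in(\s X_0)_y(\bb F_q)}\Tr(F_x,K_x)=c_1(\s X_0,K_0).\qedhere
$$
\end{proof}

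\begin{remark}\label{finite}
The well-known finiteness of $[\s X_0(\bb F_q)]$ can be seen in the
same way. Let $b$ bound the ranks of the stalks of $\s P.$ For
$x\in\s X_0(\bb F_q),$ the sequence
$\#X_x(\bb F_{q^m})=q^{md}\Tr(F_x^m,P_x)$ is a non-zero combination of
at most $b$ geometric progressions, so it is non-zero for some
$1\le m\le b.$ Hence $X_x$ has a point over $\bb F_{q^N},$ where
$N=b!.$ This says that $x$ lifts to a rational point of the twist of
$X_0^N$ by an $N$-cycle, and there are finitely many such points.
\end{remark}

\section{Analytic continuation}

\begin{proof}[Proof of (\ref{T2})]
Since $\|H^*_c(\s X,K)\|_1<\infty,$ the products
$$
\Delta_i(t)=\prod_{n\equiv i\ (2)}\det(1-Ft,H^n_c(\s X,K)),
\qquad i=0,1,
$$
define entire functions, whose zeros are those of the factors. For
small $|t|$ we can expand the logarithms into absolutely convergent
double series, and
$$
\log\frac{\Delta_1(t)}{\Delta_0(t)}
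=\sum_{v\ge1}\Tr(F^v,H^*_c(\s X,K))\frac{t^v}v
=\sum_{v\ge1}c_v(\s X_0,K_0)\frac{t^v}v
$$
by (\ref{T1}). Thus $L(\s X_0,K_0,t)=\Delta_1(t)/\Delta_0(t).$

If $\s X_0$ is Deligne--Mumford, take $\pi$ \'etale. Then $\s P$ lies
in degree $0,$ so $\Lambda^n\s P=0$ for large $n.$ By (\ref{bound}),
only finitely many $A_n(\s H^kK)$ are non-zero when $K_0$ is bounded.
Hence $H^*_c(\s X,K)$ has finite dimension, and $\Delta_0,\Delta_1$
are polynomials.
\end{proof}

\section{The weight theorem}

Both bounds in (\ref{T3}) are cases of one lemma. Here we allow the
source of the presentation to be an algebraic space, and define $P_x$
as in (\ref{P}).

\begin{lemma}\label{wt}
Let $\pi:X_0\to\s X_0$ be a presentation of relative dimension $d,$
and let $0\le\theta\le1.$ Suppose that $P_x^{-j}$ has weights
$\le-\theta(j+1)$ for all $x$ and all $j\ge1.$ If $\s F_0$ is mixed of
weights $\le w,$ then $H^n_c(\s X,\s F)$ has weights
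$\le w+\theta n+2(1-\theta)\delta.$
\end{lemma}

\begin{proof}
The sheaves $\s Q^{-j}=R^{2d-j}\pi_!\Ql(d)$ are mixed, with stalks
$P_x^{-j}.$ The asserted bound can only decrease when we pass to a
locally closed substack. By excision we may therefore assume that
$\s Q^0$ is lisse. It is pure of weight $0$ with non-zero stalks, so
$\Ql$ is a direct summand of $(\s Q^0)^\vee\otimes\s Q^0.$

We use descending induction on $n,$ for all $\s F_0$ and $w$ at once.
The groups vanish for $n>2\delta$ by (\ref{setup}), so let
$n\le2\delta.$ The sheaf $\s G=\s F\otimes(\s Q^0)^\vee$ is mixed of
weights $\le w,$ and $H^n_c(\s X,\s F)$ is a summand of $E_2^{n,0}$ in
the Leray spectral sequence
$$
E_2^{r,-j}=H^r_c(\s X,\s G\otimes\s Q^{-j})\Longrightarrow
H_c^{r-j+2d}(X,\s G)(d).
$$
No differential enters the top row $j=0.$ So an eigenvalue on
$E_2^{n,0}$ occurs either on the abutment in degree $n,$ or on
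$E_2^{n+j+1,-j}$ for some $j\ge1.$ In the first case, by (C), its
weight is at most $w+n\le w+\theta n+2(1-\theta)\delta.$ In the second
case, by induction, it is at most
$$
w-\theta(j+1)+\theta(n+j+1)+2(1-\theta)\delta
=w+\theta n+2(1-\theta)\delta.\qedhere
$$
\end{proof}

\begin{proof}[Proof of (\ref{T3})]
The vanishing was shown in (\ref{setup}). By (\ref{SS1}), every
eigenvalue on $H^*_c(\s X,\s F)$ occurs on some
$H^*_c(X^n,\s F)(nd),$ so the congruence follows from (C). For any
presentation, $P_x^{-j}$ has weights $\le-j\le-(j+1)/2$ when $j\ge1.$
Thus (\ref{wt}) with $\theta=1/2$ gives the bound $w+\delta+n/2.$

For the last assertion we may, by excision, discard the strata on
which $\s F$ vanishes, and assume that all $\bb F$-points have affine
automorphism groups. The same then holds for all geometric points.
Indeed, by Chevalley's theorem a non-affine automorphism group has a
closed subgroup mapping onto a non-zero abelian variety. This
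situation spreads out over a finitely generated $\bb F$-algebra and
specializes to an $\bb F$-point, whose automorphism group is then not
affine.

By a theorem of Kresch (\cite{Kre}, 3.5.9), a stack of finite type
over a field with affine geometric stabilizers has a stratification by
quotients $[X_0/GL_N]$ of algebraic spaces. So we may assume that
$\s X_0$ has a presentation which is a $GL_N$-torsor. Then $P_x^{-j}$
is dual to $H^j(GL_N,\Ql).$ The ring $H^*(GL_N,\Ql)$ is an exterior
algebra on classes of degree $2i-1$ and weight $2i,$ for
$1\le i\le N.$ Hence $P_x^{-j}$ has weights $\le-j-1$ for $j\ge1,$ and
(\ref{wt}) applies with $\theta=1.$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} O. Banerjee, \textit{Filtration of cohomology via
symmetric semisimplicial spaces}, arXiv:1909.00458.

\bibitem{Beh1} K. Behrend, \textit{The Lefschetz trace formula for
algebraic stacks}, Invent. Math. 112 (1993), 127--149.

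\bibitem{Beh2} K. Behrend, \textit{Derived $\ell$-adic categories for
algebraic stacks}, Mem. Amer. Math. Soc. 163 (2003), no. 774.

\bibitem{DH} R. Das and S. Howe, \textit{Cohomological and motivic
inclusion-exclusion}, arXiv:2204.04165.

\bibitem{Del} P. Deligne, \textit{La conjecture de Weil II}, Publ.
Math. IH\'ES 52 (1980), 137--252.

\bibitem{DL} P. Deligne and G. Lusztig, \textit{Representations of
reductive groups over finite fields}, Ann. of Math. 103 (1976),
103--161.

\bibitem{FL} Z. Fiedorowicz and J.-L. Loday, \textit{Crossed
simplicial groups and their associated homology}, Trans. Amer. Math.
Soc. 326 (1991), 57--87.

\bibitem{GL} D. Gaitsgory and J. Lurie, \textit{Weil's conjecture for
function fields I}, Ann. of Math. Studies 199, Princeton, 2019.

\bibitem{GV} D. Gaitsgory and Y. Varshavsky, \textit{Local terms for
the categorical trace}, arXiv:2012.14257.

\bibitem{GM} V. Goryunov and D. Mond, \textit{Vanishing cohomology of
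singularities of mappings}, Compositio Math. 89 (1993), 45--80.

\bibitem{KW} R. Kiehl and R. Weissauer, \textit{Weil conjectures,
perverse sheaves and $l$-adic Fourier transform}, Springer, 2001.

\bibitem{Kre} A. Kresch, \textit{Cycle groups for Artin stacks},
Invent. Math. 138 (1999), 495--536.

\bibitem{LO} Y. Laszlo and M. Olsson, \textit{The six operations for
sheaves on Artin stacks II: adic coefficients}, Publ. Math. IH\'ES 107
(2008), 169--210.

\bibitem{LMB} G. Laumon and L. Moret-Bailly, \textit{Champs
alg\'ebriques}, Springer, 2000.

\bibitem{Sun} S. Sun, \textit{$L$-series of Artin stacks over finite
fields}, Algebra Number Theory 6 (2012), 47--122; numbering as in
arXiv:1008.3689.

\end{thebibliography}

\end{document}
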